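\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iv}{\mathrm{agree}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Conjugacy of shifts obtained by forbidding a few patterns]{Conjugacy of Multidimensional Shifts of Finite Type Obtained by Forbidding a Few Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite pattern $u$ on $\Z^d$, Chandgotia, Marcus, Richey and Wu showed that its shape and its set of self-agreements determine the entropy and the periodic point counts of $X_{\{u\}}$, the space of $q$-ary configurations that avoid $u$. We show that, for patterns on boxes of any size, these data are a complete conjugacy invariant as soon as $q$ exceeds a constant $q_0(d)$ depending only on the dimension. The statement fails for $q=2$. More generally, two shifts of finite type defined by $k$ forbidden box patterns are conjugate whenever the patterns have the same shapes and the same mutual agreements and $q\geq q_0(d)k$. The linear dependence on $k$ is optimal. The conjugacies extend to automorphisms of the full shift. They are built from a translation-invariant pattern matching procedure that compares each cell with a bounded number of symbols.
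\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $d\geq1$ and $q\geq 2$, and let $[q]=\{0,\ldots,q-1\}$. A \emph{pattern} is an element $u\in[q]^S$, where the \emph{shape} $S$ is a nonempty finite subset of $\Z^d$. The configurations in the \emph{full shift} $[q]^{\Z^d}$ that contain no translate of $u$ form a shift of finite type (SFT), denoted $X_{\{u\}}$. How does this space depend on $u$?

For words, Guibas and Odlyzko \cite{GO81a} found that the number of strings of each length avoiding $u$ depends only on how $u$ overlaps itself, and Lind \cite{Lin89} expressed the zeta function of $X_{\{u\}}$ in the same terms. Chandgotia, Marcus, Richey and Wu \cite{CMRW24} carried this to all dimensions. They attach to $u$ its \emph{self-agreement set} $\iv(u)$, the set of translations that move $u$ to a copy overlapping it without contradiction. By inclusion-exclusion they prove that $S$ and $\iv(u)$ determine the entropy and the periodic point counts of $X_{\{u\}}$.

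Equal counts suggest an isomorphism. A \emph{conjugacy} between shift spaces is a bijective sliding block code, and an \emph{automorphism} is a conjugacy of a shift space with itself (see \cite{LM21} for background). Deciding when $X_{\{u\}}$ and $X_{\{v\}}$ are conjugate is a main problem left open in \cite{CMRW24}: it is Question 6.1 there for words, and it is raised for $\Z^d$ in Section 5. That paper treats words without self-overlaps, using chains of maps that swap two words, and shows that such chains do not suffice in general. Cheriyath \cite{Che25} extended the swaps to coded systems. These results are one-dimensional. For $d\geq2$ the matrix methods of \cite{LM21} are unavailable, conjugacy of general SFTs is undecidable \cite{Ber66,JV15}, and work on forbidding one pattern has concerned counting and entropy \cite{Pav11,CMRW24}.

Our main result (Theorem \ref{thm:single} of Section \ref{sec:agree}) solves the problem in every dimension, for patterns on boxes, over all alphabets of size at least a constant $q_0(d)$. The shifts $X_{\{u\}}$ and $X_{\{v\}}$ are conjugate if and only if $u$ and $v$ have the same box and the same self-agreement set. The threshold does not depend on the size of the box. The conjugacy is the restriction of an automorphism of the full shift that turns the occurrences of $u$ into the occurrences of $v$, position by position.

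The same construction applies to several forbidden patterns (Theorem \ref{thm:lists}). For $k$ box patterns, the shapes and the pairwise agreement sets determine the SFT up to conjugacy provided $q\geq q_0(d)k$. Boxes may be replaced by lattice polytopes with a bounded number of faces. Some hypothesis on $q$ is needed: in every dimension the conclusion fails for $k=q-1$, and in particular for a single binary pattern (Example \ref{ex:sharp}). Our constant $q_0(d)$ comes from Ramsey's theorem and is very large, and we do not settle the range $3\leq q<q_0(d)$.

The proof has three parts. In Section \ref{sec:split} we show that if a pattern leaves a symbol unused, then an explicit involution can move some of its entries to that symbol, provided the agreements do not change. With enough unused symbols, this leads from both $u$ and $v$ to the pattern of pairs $(u_s,v_s)$. That pattern may need $q^2$ symbols, however, and $u$ may leave none unused. In Section \ref{sec:protocols} we therefore simulate a large alphabet inside a small one. Suppose that a local procedure finds all occurrences of a pattern by asking questions of the form ``does this cell hold the symbol $a$?'', with at most $q$ questions at each cell. We can run it on a $q$-ary configuration by letting the symbol at a cell name the question that is answered yes. It remains to bound the number of questions at each cell, independently of the pattern and its alphabet. This is done in Section \ref{sec:matching}.

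The involution in Section \ref{sec:split} is a relative of the swaps in \cite{CMRW24}; see also the bijections for finite words in \cite{CHR24}. Section \ref{sec:matching} borrows the idea of a duel between two candidate occurrences, due to Vishkin \cite{Vis85} and used in two dimensions by Amir, Benson and Farach \cite{ABF94}, and it ends with an argument in the spirit of Fine and Wilf \cite{FW65}. Those algorithms bound the total number of comparisons and are free to cut the text into blocks. We need a bound at every single cell, and a procedure that commutes with translations even on periodic configurations.

\section{Agreement sets and conjugacy}\label{sec:agree}

We allow patterns over any finite alphabet. A pattern $w$ of shape $S$ \emph{occurs at} $i$ in a configuration $x$ if $x_{i+s}=w_s$ for all $s\in S$. For patterns $w,w'$ of shapes $S,S'$, let
$$
\iv(w,w')=\{p\in S'-S:\ w_s=w'_{s+p}\text{ whenever } s\in S \text{ and } s+p\in S'\}.
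$$
Thus $p\in S'-S$ belongs to $\iv(w,w')$ exactly when some configuration contains $w$ at $i$ and $w'$ at $i-p$. The self-agreement set of \cite{CMRW24} is $\iv(w)=\iv(w,w)$.

A \emph{list} is a finite sequence $\bw=(w^1,\ldots,w^r)$ of patterns. Its set of occurrences in $x$ is
$$
O_\bw(x)=\{(\alpha,i):\ w^\alpha\text{ occurs at $i$ in }x\}.
$$
For a list over $[q]$, let $X_\bw$ be the SFT of all $x\in[q]^{\Z^d}$ with $O_\bw(x)=\emptyset$. Two lists $\bu,\bv$ of the same length \emph{have the same shapes} if $u^\alpha$ and $v^\alpha$ have the same shape for every $\alpha$. They are \emph{equally correlated} if, in addition, $\iv(u^\alpha,u^\beta)=\iv(v^\alpha,v^\beta)$ for all $\alpha,\beta$.

A \emph{box} is a set $\prod_{j=1}^d\{0,\ldots,n_j-1\}$. An \emph{$N$-polytope} is a nonempty finite set of the form
\begin{equation}\label{eq:polytope}
S=\{s\in\Z^d:\ \ell_j(s)\geq1\text{ for }j=1,\ldots,N\},
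\end{equation}
where the $\ell_j$ are affine functions with integer coefficients. Finiteness forces $d\leq N$. Boxes and their translates are $2d$-polytopes.

Our two main theorems are the following.

\begin{thm}\label{thm:single}
For every $d\geq1$ there is a constant $q_0(d)$ with the following property. Let $q\geq q_0(d)$, and let $u,v$ be patterns over $[q]$ on boxes $S,S'\subset\Z^d$. Then the following are equivalent:
\begin{enumerate}
\item $S=S'$ and $\iv(u)=\iv(v)$;
\item there is an automorphism $\Phi$ of $[q]^{\Z^d}$ such that, for all $x$ and $i$, $u$ occurs at $i$ in $x$ if and only if $v$ occurs at $i$ in $\Phi(x)$;
\item $X_{\{u\}}$ and $X_{\{v\}}$ are conjugate;
\item for every finite index subgroup $\Lambda\subset\Z^d$, the shifts $X_{\{u\}}$ and $X_{\{v\}}$ have the same number of $\Lambda$-periodic points.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lists}
For every $N$ there is a constant $C(N)$ with the following property. Let $\bu,\bv$ be lists over $[q]$ with the same shapes. Suppose that each pattern of $\bu$ has its shape written as a union of $N$-polytopes, with $k$ polytopes used in total, and that $q\geq C(N)k$. Then $\bu$ and $\bv$ are equally correlated if and only if there is an automorphism $\Phi$ of $[q]^{\Z^d}$ with $O_\bv\circ\Phi=O_\bu$. In that case $\Phi$ restricts to a conjugacy from $X_\bu$ onto $X_\bv$.
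\end{thm}

Theorem \ref{thm:lists} is proved in Sections \ref{sec:split}--\ref{sec:matching}. We first deduce Theorem \ref{thm:single} from it, with $q_0(d)=C(2d)$.

\begin{proof}[Proof of Theorem \ref{thm:single}]
(1) $\Rightarrow$ (2) is the case $k=1$ of Theorem \ref{thm:lists}, and (2) $\Rightarrow$ (3) $\Rightarrow$ (4) is clear.

(4) $\Rightarrow$ (1): This holds for every $q\geq2$. Let $Y_\Lambda(u)$ be the set of $\Lambda$-periodic points of the full shift in which $u$ occurs. By (4), $|Y_\Lambda(u)|=|Y_\Lambda(v)|$ for every $\Lambda$ of finite index. The points of $Y_\Lambda(u)$ fixed by $g\in\Z^d$ form $Y_{\Lambda+\Z g}(u)$. By Burnside's lemma, $Y_\Lambda(u)$ and $Y_\Lambda(v)$ therefore have the same number of orbits.

Call $p$ a \emph{period} of $u$ if $p\in\iv(u)$ or $p\notin S-S$. We claim that $p$ is a period if and only if $Y_\Lambda(u)\neq\emptyset$ for some finite index $\Lambda$ containing $p$. The ``if'' part is clear. Conversely, since $\Z^d/\Z p$ is residually finite, we can choose such a $\Lambda$ with $\Lambda\cap(S-S)\subset\Z p$. If $p$ is a period, then by convexity $u$ is constant on each set $S\cap(s+\Z p)$. So it is constant on each $S\cap(s+\Lambda)$, and it extends to a $\Lambda$-periodic point. This proves the claim, and hence $u$ and $v$ have the same periods.

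It remains to show that $S=S'$. Let the side lengths be $n_j$ and $n'_j$, and suppose without loss of generality that $n_1<n'_1$. Put $m_1=n_1'$ and $m_j=\min(n_j,n'_j)$ for $j\geq2$, and let $\Lambda=\prod_j m_j\Z$. The box $S'$ meets every coset of $\Lambda$, so $Y_\Lambda(v)$ has at most one orbit. Each generator $m_je_j$ of $\Lambda$ is trivially a period of one of the two patterns, hence of both. Changing one coordinate at a time, we see that $u$ is constant on each $S\cap(s+\Lambda)$. But $S$ misses some cosets. Filling these with $0$'s, or with $1$'s, gives two points of $Y_\Lambda(u)$ with different frequencies of $0$. They lie in different orbits, a contradiction.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Condition (1) can be checked in polynomial time. Entropy cannot be added to the list when $d\geq2$, because permuting the axes preserves entropy but may change the box or the self-agreement set.
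\item The claim about periods used only convexity. So for two patterns on the same $N$-polytope, the four conditions are equivalent when $q\geq C(N)$.
\item Theorem \ref{thm:lists} also covers ambient shifts other than the full shift. Let $\mathcal F$ be a list of box patterns, and let $u,v$ be patterns on the same box with the same self-agreements and the same agreements with each member of $\mathcal F$. If $q\geq q_0(d)(|\mathcal F|+1)$, then forbidding $u$ or $v$ from $X_{\mathcal F}$ gives conjugate shifts.
\end{enumerate}
\end{rem}

The next example shows that the bound in Theorem \ref{thm:lists} has the right order in $k$. It is built on the reducible one-dimensional shifts of \cite[Proposition 3.5]{CMRW24}.

\begin{exmp}\label{ex:sharp}
Let $q\geq2$ and let $S$ be a box with $D=\sum_j(n_j-1)\geq2$. For $a=1,\ldots,q-1$, let $u^a$ have the symbol $a$ at the origin and $0$ elsewhere. Let $v^a$ have $a$ at the opposite corner and $0$ elsewhere. A nonzero $p\in S-S$ belongs to $\iv(u^a,u^b)$ exactly when it has both a positive and a negative coordinate, and $0$ belongs to it exactly when $a=b$. The same holds for $\iv(v^a,v^b)$. So $\bu$ and $\bv$ are equally correlated lists of $q-1$ box patterns.

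A conjugacy from $X_\bu$ to $X_\bv$ would preserve the set of points of the form $x_s=y_{s_1+\cdots+s_d}$, since these are the points fixed by a subgroup. It would thus induce a conjugacy between the one-dimensional shift $Y$ that forbids all the words $a0^D$ and the shift $Y'$ that forbids all the words $0^Da$. In $Y'$, no other point is left asymptotic to the fixed point $0^\infty$. In $Y$, every fixed point has another point left asymptotic to it, namely $0^\infty1^\infty$ or $a^\infty0a^\infty$. Hence $X_\bu$ and $X_\bv$ are not conjugate. For $q=2$ the lists consist of a single pattern, so Theorem \ref{thm:single} fails over the binary alphabet.
\end{exmp}

\section{Conjugacies obtained by splitting a symbol}\label{sec:split}

\begin{de}
Let $\bw'$ be obtained from a list $\bw$ by changing some of the entries equal to $a$ into a symbol $a'$ that does not appear in $\bw$. If $\bw$ and $\bw'$ are equally correlated, we call $\bw'$ a \emph{splitting} of $\bw$. In this situation, $\bar x$ denotes the configuration obtained from $x$ by replacing every $a'$ with $a$.
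\end{de}

\begin{lem}\label{lem:split}
Let $\bw'$ be a splitting of $\bw$, and let $A$ be a finite alphabet containing the symbols of both. There is an automorphism $\iota$ of $A^{\Z^d}$ such that $\overline{\iota(x)}=\bar x$ and $O_{\bw'}(\iota(x))=O_\bw(x)$ for all $x$.
\end{lem}

\begin{proof}
Call a cell \emph{marked} if it equals $i+s$ for some $(\alpha,i)\in O_\bw(\bar x)$ and some $s$ with $w'^{\alpha}_s=a'$. Marked cells hold $a$ or $a'$. Let $\iota$ exchange these two symbols at the marked cells. The marks depend only on $\bar x$, which does not change, so $\iota$ is a sliding block code and an involution.

If $(\alpha,i)\notin O_\bw(\bar x)$, then $w^\alpha$ does not occur at $i$ in $x$, and $w'^\alpha$ does not occur at $i$ in $\iota(x)$. Now let $(\alpha,i)\in O_\bw(\bar x)$, and let $s$ be in the shape of $w^\alpha$. Suppose that $i+s$ is marked on account of an occurrence $(\beta,j)$, so that $i+s=j+s'$ and $w'^\beta_{s'}=a'$. Then
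$$
s'-s\in\iv(w^\alpha,w^\beta)=\iv(w'^\alpha,w'^\beta),
$$
which gives $w'^\alpha_s=a'$. So the marked cells of this occurrence are exactly those where $w^\alpha$ and $w'^\alpha$ differ. Hence $w^\alpha$ occurs at $i$ in $x$ if and only if $w'^\alpha$ occurs at $i$ in $\iota(x)$.
\end{proof}

Given equally correlated lists $\bu,\bv$ over $[q]$, let $\bg$ be the list over $[q]^2$ with entries $g^\alpha_s=(u^\alpha_s,v^\alpha_s)$.

\begin{fact}\label{fact:chain}
The list $\bg$ can be reached from $\bu$, and also from $\bv$, by finitely many splittings over the alphabet $[q]\sqcup[q]^2$.
\end{fact}

\begin{proof}
The agreement sets of $\bg$ are the intersections of those of $\bu$ and $\bv$, so all three lists are equally correlated. Start from $\bu$. For each pair $(a,b)$ that appears in $\bg$, in turn, write $(a,b)$ in place of $a$ wherever $\bg$ has that pair. Entries that are equal in $\bg$ are equal in every intermediate list, and entries that are equal in an intermediate list are equal in $\bu$. So the agreement sets never change. The argument for $\bv$ is the same.
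\end{proof}

This already settles the case in which few symbols are used.

\begin{pr}\label{pr:few}
Let $\bu,\bv$ be equally correlated lists over $[q]$, of arbitrary shapes. If at most $q$ pairs appear in $\bg$, then some automorphism $\Phi$ of $[q]^{\Z^d}$ satisfies $O_\bv\circ\Phi=O_\bu$. In particular, this holds for binary patterns whenever $q\geq4$.
\end{pr}

\begin{proof}
In Fact \ref{fact:chain}, omit the last splitting of each symbol $a$, which only renames it. Use unused symbols of $[q]$ for the other splittings. By Lemma \ref{lem:split}, automorphisms carry $\bu$ and $\bv$ to two lists that are both renamings of $\bg$. These differ by a permutation of $[q]$.
\end{proof}

Guibas and Odlyzko \cite{GO81b} proved that every set of self-overlaps of a word is realized by a binary word. One might hope to use an analogue of this to reduce Theorem \ref{thm:single} to Proposition \ref{pr:few}. It is observed in \cite[Section 6.4]{CMRW24} that two symbols do not suffice in the plane. In dimension four, no number of symbols suffices. This fact is not used later.

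\begin{pr}\label{pr:unbounded}
For every $q\geq2$ there is a pattern $w$ on a cube in $\Z^4$ such that no pattern over $[q]$ on that cube has self-agreement set $\iv(w)$.
\end{pr}

\begin{proof}
Let $m=q^2$, $n=3m$, $S=\{0,\ldots,n\}^4$ and $\bn=(n,n,n,n)$. Regard a cell as a pair of \emph{halves} in $\{0,\ldots,n\}^2$. Call it \emph{ordinary} if neither half is $(0,0)$ or $(n,n)$. Call $y\in S$ \emph{small} if $y_1+y_2<m$ and $y_3+y_4<m$. For $0\leq i\leq m$ put $f_i=(i,m-i)$. Let $w$ have the symbol $i+1$ at $(f_i,0)$ and at $\bn-(0,f_i)$, and $0$ elsewhere.

For any pattern $z$ on $S$ and any $b\in\{0,\ldots,m\}^4$,
\begin{equation}\label{eq:corner}
\bn-b\in\iv(z)\iff z_y=z_{\bn-(b-y)}\text{ for all }0\leq y\leq b.
\end{equation}
The set $\iv(w)$ has the following properties.
\begin{enumerate}
\item[(a)] It contains every $p\in S-S$ with $p_1p_2<0$ and $p_3p_4<0$, because both $p$ and $-p$ move each cell with a nonzero entry out of $S$.
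\item[(b)] It contains $\bn-b$ for every small $b$, by \eqref{eq:corner}.
\item[(c)] It contains $\bn-(f_i,f_j)$ if and only if $i=j$, again by \eqref{eq:corner}.
\end{enumerate}

Suppose that $z\in[q]^S$ has $\iv(z)=\iv(w)$. On $\{0,\ldots,n\}^2\setminus\{(0,0),(n,n)\}$, join two points if the coordinates of their difference have negative product. The points $(0,n),(1,1),(n,0)$ form a triangle, and every point is joined to $(0,n)$ or $(n,0)$. So any two points are joined by walks of every large length. By (a), $z$ takes a single value $c$ on the ordinary cells.

By (b) and \eqref{eq:corner}, $z_y=z_\bn$ and $z_{\bn-y}=z_0$ for small $y$. Taking $y=(1,0,1,0)$ shows that all these values equal $c$. Every $y\leq(f_i,f_j)$ other than $(f_i,0)$ and $(0,f_j)$ is ordinary or small, and so has $z_y=z_{\bn-y}=c$. Hence (c) says that
$$
\bigl(z_{(f_i,0)},\,z_{\bn-(f_i,0)}\bigr)=\bigl(z_{\bn-(0,f_j)},\,z_{(0,f_j)}\bigr)\iff i=j.
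$$
The $m+1$ pairs on the left are therefore distinct elements of $[q]^2$, a contradiction.
\end{proof}

\section{Simulating a large alphabet in a small one}\label{sec:protocols}

Throughout this section, $V$ is a finite alphabet, possibly much larger than $[q]$, and $\perp$ is an extra symbol that appears in no pattern. A \emph{text} is a configuration over $V\cup\{\perp\}$.

\begin{de}
A \emph{protocol} examines a text $x$ in a fixed finite number of rounds. In each round it asks, at each cell $c$, at most one question ``is $x_c=a$?'' with $a\in V$. The choice at $c$ is made by a translation-invariant rule, from the questions and answers of earlier rounds within a bounded distance of $c$. A question is never asked if it was asked before or if the cell has already answered yes; the known answer is used instead.
\end{de}

For a protocol $\sigma$, let $\nu^\sigma_c(x)$ be the number of questions asked at $c$. The \emph{load} of $\sigma$ is the maximum of $\nu^\sigma_c(x)$ over all texts and cells. Let $\rho_\sigma(x)$ be the text obtained from $x$ by writing $\perp$ at every cell that never answers yes. Both $\nu^\sigma$ and $\rho_\sigma$ are sliding block codes. Induction on the rounds gives the following.

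\begin{fact}\label{fact:run}
If a text $x'$ gives the same answers as $x$ to all questions asked in the run on $x$, then the runs on $x$ and $x'$ coincide. This applies in particular to $x'=\rho_\sigma(x)$.
\end{fact}

We say that $\sigma$ \emph{certifies} a list $\bw$ if, on every text, every cell of every occurrence of a pattern of $\bw$ answers yes. Equivalently, $O_\bw\circ\rho_\sigma=O_\bw$.

When the load of $\sigma$ is at most $q$, let $Z_\sigma$ be the shift space of all pairs $(y,\beta)$, where $y$ is a text with $\rho_\sigma(y)=y$ and $\beta$ is an integer configuration with
$$
\beta_c=0\ \text{ if }y_c\neq\perp,\qquad 1\leq\beta_c\leq q-\nu^\sigma_c(y)\ \text{ if }y_c=\perp.
$$
The idea is that a cell which has rejected $\nu$ symbols has $q-\nu$ possibilities left, and $\beta$ selects one of them. Put $O_\bw(y,\beta)=O_\bw(y)$. We write $(Z,\bw)\cong(Z',\bw')$ if there is a conjugacy $\Phi:Z\to Z'$ with $O_{\bw'}\circ\Phi=O_\bw$.

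The main result of this section is

\begin{thm}\label{thm:transfer}
Let $\bu,\bv$ be equally correlated lists over $[q]$, and let $V=[q]\sqcup[q]^2$. Suppose that every list over $V$ with the same shapes is certified by a protocol of load at most $L$ that asks only about symbols of that list. If $q\geq2L+1$, then $([q]^{\Z^d},\bu)\cong([q]^{\Z^d},\bv)$.
\end{thm}

We need four lemmas. The first says that nothing is lost when the symbols do lie in $[q]$.

\begin{lem}\label{lem:real}
Suppose that $[q]\subset V$, that $\sigma$ asks only about symbols of $[q]$, and that $\sigma$ certifies $\bw$. Then $([q]^{\Z^d},\bw)\cong(Z_\sigma,\bw)$.
\end{lem}

\begin{proof}
Send $x\in[q]^{\Z^d}$ to $(\rho_\sigma(x),\beta)$. At a cell that never answers yes, $\beta_c$ is the rank of $x_c$ among the $q-\nu_c^\sigma(x)$ symbols of $[q]$ not asked about there. Conversely, given $(y,\beta)\in Z_\sigma$, replace each $\perp$ in $y$ by the symbol of rank $\beta_c$ among those not asked about at $c$ in the run on $y$. By Fact \ref{fact:run}, these two sliding block codes are inverse to each other. Occurrences are preserved because $\sigma$ certifies $\bw$.
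\end{proof}

The second says that $Z_\sigma$ is a full shift on $q$ symbols, however large $V$ is.

\begin{lem}\label{lem:full}
If $\sigma$ has load at most $q$, then $\Psi_\sigma(y,\beta)=\nu^\sigma(y)+\beta$ defines a conjugacy from $Z_\sigma$ onto $\{1,\ldots,q\}^{\Z^d}$.
\end{lem}

\begin{proof}
Given $\xi\in\{1,\ldots,q\}^{\Z^d}$, run $\sigma$ and answer yes to the $j$th question at $c$ exactly when $\xi_c=j$. Call this the run \emph{driven by} $\xi$. Let $y_c$ be the symbol that receives a yes at $c$, or $\perp$ if there is none. Since no question is repeated, all the answers are true of $y$. So the run driven by $\xi$ is the run on $y$, and $\rho_\sigma(y)=y$. Moreover $\xi_c=\nu^\sigma_c(y)$ if $y_c\neq\perp$, and $\xi_c>\nu^\sigma_c(y)$ otherwise. Thus $(y,\xi-\nu^\sigma(y))$ lies in $Z_\sigma$ and is sent to $\xi$.

Conversely, let $(y,\beta)\in Z_\sigma$ and $\xi=\Psi_\sigma(y,\beta)$. Then $1\leq\xi_c\leq q$, and in the run on $y$ the $j$th question at $c$ receives a yes exactly when $j=\xi_c$. So this run is the one driven by $\xi$, and the construction above recovers $(y,\beta)$.
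\end{proof}

The third says that the choice of protocol does not matter. Given protocols $\sigma$ and $\tau$, let $\sigma\tau$ be the protocol that runs $\sigma$ and then runs $\tau$ from the beginning. Here $\tau$ is told only the answers to its own questions, and, as always, answers already known are supplied without asking. The load of $\sigma\tau$ is at most the sum of the two loads.

\begin{lem}\label{lem:change}
If $\sigma$ and $\tau$ both certify $\bw$ and the sum of their loads is at most $q$, then $(Z_\sigma,\bw)\cong(Z_\tau,\bw)$.
\end{lem}

\begin{proof}
On any text, a cell answers yes under $\sigma\tau$ exactly when it does so under $\sigma$ or under $\tau$. At any other cell, the symbols asked about under $\sigma\tau$ are those asked about under $\sigma$ together with those asked about under $\tau$. Both descriptions are symmetric in $\sigma$ and $\tau$, so $Z_{\sigma\tau}=Z_{\tau\sigma}$.

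The run of $\sigma\tau$ driven by $\xi$ begins with the run of $\sigma$ driven by $\xi$. Hence the conjugacy $\Psi_\sigma^{-1}\circ\Psi_{\sigma\tau}$ sends $(y,\beta)$ to a point with first coordinate $\rho_\sigma(y)$. Since $\sigma$ certifies $\bw$, it preserves $O_\bw$. So $(Z_{\sigma\tau},\bw)\cong(Z_\sigma,\bw)$, and likewise $(Z_{\tau\sigma},\bw)\cong(Z_\tau,\bw)$.
\end{proof}

The last lemma says that a splitting costs only one extra question.

\begin{lem}\label{lem:virtualsplit}
Let $\bw'$ be a splitting of $\bw$ over $V$. Suppose that $\sigma$ certifies $\bw$, asks only about symbols of $\bw$, and has load at most $L<q$. Then there is a protocol $\hat\sigma$ of load at most $L+1$ that certifies both lists and satisfies $(Z_{\hat\sigma},\bw)\cong(Z_{\hat\sigma},\bw')$.
\end{lem}

\begin{proof}
On a text $x$, let $\hat\sigma$ carry out the run of $\sigma$ on $\bar x$. To learn whether $\bar x_c=a$, it asks whether $x_c=a$ and, if not, whether $x_c=a'$. This adds at most one question at each cell. A cell answers yes under $\hat\sigma$ on $x$ exactly when it does so under $\sigma$ on $\bar x$. Every occurrence of $\bw$ or $\bw'$ in $x$ is an occurrence of $\bw$ in $\bar x$, so $\hat\sigma$ certifies both lists.

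The set of cells holding $\perp$, the set of cells that answer yes, and the number of questions asked at each cell holding $\perp$ all depend only on $\bar x$. Let $\iota$ be the involution from Lemma \ref{lem:split} for the alphabet $V\cup\{\perp\}$. It preserves $\bar x$. So $(y,\beta)\mapsto(\iota(y),\beta)$ is an involution of $Z_{\hat\sigma}$, and it is the required conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Fix a protocol $\sigma(\bw)$ as in the hypothesis for each list $\bw$ with the given shapes. If $\bw'$ is a splitting of $\bw$, then Lemmas \ref{lem:change} and \ref{lem:virtualsplit} give
$$
(Z_{\sigma(\bw)},\bw)\cong(Z_{\hat\sigma},\bw)\cong(Z_{\hat\sigma},\bw')\cong(Z_{\sigma(\bw')},\bw'),
$$
since $L+(L+1)\leq q$. By Lemma \ref{lem:real} and Fact \ref{fact:chain},
$$
([q]^{\Z^d},\bu)\cong(Z_{\sigma(\bu)},\bu)\cong(Z_{\sigma(\bg)},\bg)\cong(Z_{\sigma(\bv)},\bv)\cong([q]^{\Z^d},\bv).\qedhere
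$$
\end{proof}

\section{Pattern matching with bounded load}\label{sec:matching}

In this section we construct the protocols needed in Theorem \ref{thm:transfer}.

\begin{thm}\label{thm:load}
For every $N$ there is a constant $L(N)$ such that every pattern on an $N$-polytope, over any finite alphabet, is certified by a protocol of load at most $L(N)$ that asks only about symbols of the pattern.
\end{thm}

Fix a pattern $w$ on a polytope $S$ as in \eqref{eq:polytope}, and let $\bar\ell_j$ be the linear part of $\ell_j$. We regard each $i\in\Z^d$ as a \emph{candidate} for an occurrence of $w$, and call the elements of $S$ \emph{positions}. The candidate $i$ \emph{dies} when some cell $i+s$, with $s\in S$, answers no to $w_s$ or yes to another symbol. Until then it is \emph{alive}. A true occurrence never dies.

An alive candidate $i$ has \emph{confirmed} the position $s$ if the cell $i+s$ has answered yes. It \emph{checks} $s$ by asking whether $x_{i+s}=w_s$, after which it is dead or has confirmed $s$. In one round, any locally determined set of alive candidates can check a given position, since they ask at distinct cells. We will use the following observation repeatedly.

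\begin{fact}\label{fact:alive}
If $i$ and $i'$ are alive, $i$ has confirmed $s$, and $s+i-i'\in S$, then $w_{s+i-i'}=w_s$.
\end{fact}

Our goal is to have every surviving candidate confirm all of $S$. We first treat one piece of $S$ that has a margin around it. Then we cut $S$ into such pieces, working from the middle towards the boundary.

\subsection{Confirming one piece}

Given integers $\kappa_1,\ldots,\kappa_N\geq0$, let
$$
K=\{h\in\Z^d:\ |\bar\ell_j(h)|\leq\kappa_j\text{ for all }j\}.
$$
This is a finite set with $K=-K$. Write $2K=K+K$ and $4K=2K+2K$. Cutting the range of each $\bar\ell_j$ on $4K$ into eight intervals shows that $4K$ is covered by $8^N$ sets whose differences lie in $K$.

\begin{lem}\label{lem:piece}
Suppose that $B-B\subset K$ and $B+2K\subset S$. One can append finitely many rounds to any protocol so that afterwards every alive candidate has confirmed all of $B$. Every question in these rounds is a check of a position in $B+2K$ by an alive candidate, and at most $2\cdot8^N+3$ of them are asked at any cell.
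\end{lem}

\begin{proof}
For $p\in K$, let
$$
D_p=\{s\in B+K:\ w_s\neq w_{s+p}\}.
$$
Call $p$ \emph{active} if $D_p$ meets $B$. If no $p$ is active, go directly to Step 3. Otherwise choose an active $p^*$ for which $m=|D_{p^*}|$ is smallest. Choose $s^*\in D_{p^*}\cap B$ and put $b=w_{s^*}$.

\medskip\noindent\textbf{Step 1: thinning the candidates.}
For each $s\in B+2K$ with $w_s=b$, in turn, all alive candidates check $s$. Only the symbol $b$ is asked about, so this costs at most one question at each cell.

Suppose that $i$ and $i'$ are alive after this step and that $h=i-i'\in K$. Since $i$ has confirmed $s^*$, Fact \ref{fact:alive} gives $w_{s^*+h}=b$. The position $s^*+p^*+h$ lies in $B+2K$. If it held $b$, then $i'$ would have confirmed it, and Fact \ref{fact:alive} would give $w_{s^*+p^*}=b$, which is false. Therefore $s^*+h\in D_{p^*}$. So, for each alive $i$, at most $m$ candidates in $i+K$ are alive. Consequently,
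\begin{equation}\label{eq:thin}
\text{every translate of $4K$ contains at most $8^Nm$ alive candidates.}
\end{equation}

\medskip\noindent\textbf{Step 2: duels.}
Put $\lambda=2\cdot8^N+1$. For each active $p$ and each $s\in D_p$, in turn, perform the following round. The candidate $i$ checks $s$ if $i$ and $i-p$ are both alive and fewer than $\lambda$ questions have so far been asked at $i+s$ in Step 2. The candidates $i$ and $i-p$ require different symbols at this cell. So the answer is not already known, and it kills one of the two. We call this a \emph{duel} between them. Step 2 costs at most $\lambda$ questions at each cell.

We claim that afterwards there is no active $p$ and no $i$ such that $i$ and $i-p$ are both alive. Suppose otherwise. These two never dueled, so each cell of $i+D_p$ received $\lambda$ questions in Step 2. By the choice of $m$, at least $\lambda m$ duels took place at cells of $i+B+K$.

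Both participants in a duel at a cell $c$ lie in $c-(B+2K)$. So the participants in all these duels lie in $i+4K$, and they were alive after Step 1. Charge each duel to a participant that it kills. A candidate is charged only in the round in which it dies, and it takes part in at most two duels in a round. By \eqref{eq:thin}, $\lambda m\leq2\cdot8^Nm$, a contradiction.

\medskip\noindent\textbf{Step 3: confirming.}
For each $s\in B$, in turn, all alive candidates check $s$. Suppose that two questions are asked at the same cell, by $i$ checking $s$ and by $i'$ checking $s'$. Then $w_s\neq w_{s'}$, so $p=s'-s$ is active and $i'=i-p$. This was ruled out in Step 2. So Step 3 costs at most one question at each cell, and the total is at most $\lambda+2$.
\end{proof}

\subsection{Confirming the whole polytope}

For $t=(t_1,\ldots,t_N)\in\Z_{\geq0}^N$, let $|t|=\sum_jt_j$ and
$$
S_t=\{s\in S:\ 2^{t_j}\leq\ell_j(s)<2^{t_j+1}\text{ for all }j\}.
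$$
These sets partition $S$. Given $t$, define $K$ using $\kappa_j=\lfloor2^{t_j}/4\rfloor$. Cutting the range of each $\ell_j$ into four intervals partitions $S_t$ into at most $4^N$ pieces $B$ with $B-B\subset K$. Every $s\in S_t+2K$ satisfies
\begin{equation}\label{eq:margin}
2^{t_j-1}\leq\ell_j(s)<2^{t_j+2}\qquad\text{for all }j.
\end{equation}
Since $\ell_j(s)$ is then a positive integer, $S_t+2K\subset S$.

\emph{Stage} $t$ consists of applying Lemma \ref{lem:piece} to these pieces, one after another. Our protocol performs the stages of all nonempty $S_t$ in order of decreasing $|t|$, breaking ties arbitrarily. At the end every alive candidate has confirmed all of $S$, so the protocol certifies $w$. Each stage asks at most $4^N(2\cdot8^N+3)$ questions at a cell. The number of stages grows with $S$, but the next lemma shows that this does no harm.

\begin{lem}\label{lem:stages}
There is a constant $R(N)$ such that, on any text, at most $R(N)$ stages ask a question at any given cell.
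\end{lem}

\begin{proof}
Let $t^1,t^2,\ldots$ be the stages that ask a question at the cell $c$, in chronological order. Choose one such question from each. The $a$th is a check of some position $s^a$ by the candidate $c-s^a$, and $s^a$ satisfies \eqref{eq:margin} for $t^a$. Questions are never repeated, so the symbols $w_{s^a}$ are distinct. We show that two of them would be equal if the sequence were too long.

Write $\ell_j^a=\ell_j(s^a)$ and $M=8^N$. Say that $z\in\Z^d$ is \emph{deeper than} $s^e$ if
$$
\ell_j(z)\geq\tfrac12\ell_j^e\ \text{ for all }j,\qquad\text{and}\qquad\ell_j(z)\geq\tfrac M2\ell_j^e\ \text{ for some }j.
$$
Such a $z$ lies in some $S_t$, and by \eqref{eq:margin},
$$
2^{|t|+N}>\prod_j\ell_j(z)\geq M2^{-N}\prod_j\ell_j^e\geq2^{|t^e|+N}.
$$
So stage $t$ precedes stage $t^e$. When stage $t^e$ begins, all the candidates $c-s^a$ with $a\geq e$ are alive and have confirmed $z$. Hence Fact \ref{fact:alive} gives:
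\begin{equation}\label{eq:star}
\begin{gathered}
\text{if $z$ is deeper than $s^e$, if $a,b\geq e$, and if $z+s^b-s^a\in S$,}\\
\text{then }w_{z+s^b-s^a}=w_z.
\end{gathered}
\end{equation}
This property passes to subsequences.

Color each pair $a<b$ by recording, for every $j$, whether $\ell_j^b/\ell_j^a$ is greater than $1+1/M$, less than $(1+1/M)^{-1}$, or neither. Apply Ramsey's theorem and keep every $M^2$th term of a monochromatic set. Note that $(1+1/M)^{M^2}\geq M$. If the sequence is longer than some constant $R(N)$, we obtain a subsequence of length $4^N+3N+4$ along which, after renumbering, every index $j$ is of one of three types:
\begin{itemize}
\item \emph{growing}: $\ell_j^{a+1}\geq M\ell_j^a$ for all $a$;
\item \emph{shrinking}: $\ell_j^{a+1}\leq\ell_j^a/M$ for all $a$;
\item \emph{steady}: $|\ell_j^a-\ell_j^b|\leq\ell_j^e/M$ for all $a,b,e$.
\end{itemize}
If $j$ is steady, then $t^a_j$ takes at most four values by \eqref{eq:margin}. There are more than $4^N$ distinct vectors $t^a$, so some index is not steady.

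\medskip\noindent\textbf{Case 1: some index is growing.}
Let $z=s^1-s^2+s^3$, so that $\ell_j(z)=\ell_j^1-\ell_j^2+\ell_j^3$. For growing $j$ this is at least $\frac12\ell_j^3\geq\frac M2\ell_j^1$. For shrinking or steady $j$ it is at least $\frac12\ell^1_j$. Thus $z$ is deeper than $s^1$, and two applications of \eqref{eq:star} give
$$
w_{s^3}=w_{z+s^2-s^1}=w_z=w_{z+s^2-s^3}=w_{s^1},
$$
a contradiction.

\medskip\noindent\textbf{Case 2: no index is growing, and some index is shrinking.}
We will move $s^2$ and $s^3$ inwards together, in short steps, until they are deep enough to be compared.

The affine hulls of $\{s^a:a\geq e\}$, for $e=1,4,\ldots,3d+4$, form a decreasing chain of $d+2$ nonempty affine subspaces of $\mathbb R^d$. Two consecutive ones coincide. After discarding initial terms, we may therefore assume that $s^1$ lies in the affine hull of $s^4,s^5,\ldots$. So
$$
\delta:=s^1-s^4=\sum_{r}\alpha_rh_r,
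$$
where the $\alpha_r$ are real, there are at most $d\leq N$ terms, and each $h_r$ has the form $s^a-s^4$ with $a>4$.

Let $\gamma$ increase from $0$ to $1$ and round each $\gamma\alpha_r$ towards zero, changing one coefficient at a time. This produces lattice points $0=\delta_0,\delta_1,\ldots,\delta_n$ whose consecutive differences are of the form $\pm h_r$. Each of them can be written as
$$
\delta_l=\gamma\delta+\sum_r\theta_rh_r\qquad\text{with }0\leq\gamma\leq1\text{ and }|\theta_r|\leq1,
$$
and for $l=n$ we may take $\gamma=1$.

Let $y$ be $s^2$ or $s^3$. If $j$ is steady, then for every $e$,
\begin{equation}\label{eq:steady}
|\ell_j(y+\delta_l)-\ell_j^e|\leq(N+2)\ell_j^e/M\leq\tfrac12\ell_j^e.
\end{equation}
If $j$ is shrinking, then $\bar\ell_j(\delta)>0$ and $\sum_r|\bar\ell_j(h_r)|\leq N\ell_j^4\leq\frac12\ell^3_j$. So in that case
$$
\ell_j(y+\delta_l)\geq\ell_j(y)-\tfrac12\ell_j^3\geq\tfrac12\ell_j^3\geq\tfrac M2\ell_j^4.
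$$
Thus every point $y+\delta_l$ lies in $S$ and is deeper than $s^4$. Applying \eqref{eq:star} with $e=4$ to each step gives
$$
w_{s^2+\delta_n}=w_{s^2}\qquad\text{and}\qquad w_{s^3+\delta_n}=w_{s^3}.
$$

Finally, for shrinking $j$,
$$
\ell_j(s^2+\delta_n)\geq\ell_j^2+(\ell_j^1-\ell_j^4)-\tfrac12\ell_j^3\geq\ell_j^1\geq M\ell_j^2.
$$
Together with \eqref{eq:steady}, this shows that $s^2+\delta_n$ is deeper than $s^2$. By \eqref{eq:star} with $e=a=2$ and $b=3$, we get $w_{s^3+\delta_n}=w_{s^2+\delta_n}$. Hence $w_{s^2}=w_{s^3}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:load}]
The protocol above certifies $w$ and asks only about symbols of $w$. By Lemmas \ref{lem:piece} and \ref{lem:stages}, its load is at most $L(N)=R(N)\,4^N(2\cdot8^N+3)$.
\end{proof}

We can now complete the proof of the main results.

\begin{proof}[Proof of Theorem \ref{thm:lists}]
Put $C(N)=2L(N)+1$. Given any list with the prescribed shapes, restrict its patterns to the $k$ polytopes. Run the $k$ protocols provided by Theorem \ref{thm:load} one after another, as in the definition of $\sigma\tau$. The result certifies the list, asks only about its symbols, and has load at most $kL(N)$. Since $q\geq2kL(N)+1$, Theorem \ref{thm:transfer} provides $\Phi$ whenever $\bu$ and $\bv$ are equally correlated.

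Conversely, if $\Phi$ exists, then $O_\bu$ and $O_\bv$ have the same image. The image determines which pairs of occurrences can coexist, and hence all the agreement sets. Finally, $\Phi$ maps the points with no occurrence of $\bu$ onto the points with no occurrence of $\bv$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Small alphabets}
Theorem \ref{thm:single} holds for $q\geq q_0(d)$ and fails for $q=2$. In between we have only Proposition \ref{pr:few}. The obstruction in Example \ref{ex:sharp} is a cell at which all symbols but one are excluded, throughout a large region of $0$'s. We have not found a way to produce such an obstruction with one pattern and three symbols.

\begin{ques}
Let $d\geq2$. Does Theorem \ref{thm:single} hold for every $q\geq3$? For $q=2$, what must be added to the self-agreement set to obtain a complete invariant?
\end{ques}

\subsection{General shapes}
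Theorem \ref{thm:load} needs some hypothesis on the shape. Suppose that every nonzero element of $S-S$ is a difference in only one way, and that the entries of $w$ are distinct. Then the $|S|$ translates of $S$ through a cell $c$ meet only at $c$. Fill each of them with $w$, but put $\perp$ at $c$. By Fact \ref{fact:run}, a protocol certifying $w$ must ask about all $|S|$ symbols at $c$. This limits the method, but it does not contradict the classification.

\begin{ques}
Is there a threshold for $q$, depending only on $d$, above which any two patterns with the same shape and the same self-agreement set define conjugate shifts?
\end{ques}

\subsection{Agreement sets in low dimensions}
By Theorem \ref{thm:single}, listing the conjugacy classes of the shifts $X_{\{u\}}$ for large $q$ amounts to listing the self-agreement sets of box patterns over $[q]$. For $d=1$ that list does not depend on $q$ \cite{GO81b}. For $d\geq4$ it never stops growing with $q$, by Proposition \ref{pr:unbounded}.

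\begin{ques}
For $d=2$ or $d=3$, is there one finite alphabet over which every self-agreement set of a pattern on a box can be realized on that box?
\end{ques}

\end{document}
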